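\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}
\newcommand{\tn}[2]{[\![ #1 ]\!]_{#2}}
\newcommand{\dtau}{\delta_\tau}
\newcommand{\Dtau}{D_\tau}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\be}{{\bf e}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\Xh}{{\bf X}_h}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\hf}{\tfrac12}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asmp}[thm]{Assumption}
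\numberwithin{equation}{section}

\begin{document}

\title{Error Estimates for Fully Decoupled Finite Element Methods of Every Order for the Cahn-Hilliard-Navier-Stokes System with Non-Matched Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k\ge2$ we construct a linear, fully decoupled finite element scheme of order $k$ in time for the Cahn-Hilliard-Navier-Stokes equations with no-slip walls and any given density and viscosity ratios. Whatever the order, a step consists of one Cahn-Hilliard solve, one velocity solve, and a pressure update with one constant coefficient Poisson solve. The scheme is a first order splitting driven by a damped extrapolation of its own defect. A safeguard, which repeats a step without this source if an energy test fails, makes it unconditionally stable with respect to a modified energy. For regular solutions in two and three dimensions, we prove that the safeguard is inactive for small step sizes, and that the phase variable, chemical potential, velocity, and pressure all converge at the optimal rate $O(\tau^k+h^q)$. No relation between $\tau$ and $h$ is needed. The damping depends on the density ratio, and we show that such a dependence is unavoidable for multistep pressure splittings of this type beyond second order.
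\end{abstract}

{\bf Keywords:} Cahn-Hilliard equation, Navier-Stokes, non-matched densities, pressure correction, energy stability, error estimates, high order

\medskip

{\bf AMS subject classifications.} 35K55 65M12 65M15 65M60 76D05

\section{Introduction}

We prove optimal error estimates, of arbitrarily high order in time, for a family of decoupled finite element methods for the flow of two fluids with different densities. Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded convex polygon or polyhedron. To a phase field $\phi$ and a velocity $\bu$ we assign the energy
\begin{equation}
E(\phi,\bu)=\int_\Omega\Big\{\Psi(\phi)+\frac{\varepsilon}{2}|\nabla\phi|^2+\frac12\rho(\phi)|\bu|^2\Big\}\,d{\bf x},
\end{equation}
where $\varepsilon>0$, $\rho(\phi)>0$ is the density, and $\Psi$ is a double well, such as $\frac{1}{4\varepsilon}(\phi^2-1)^2$. The Cahn-Hilliard-Navier-Stokes (\emph{CHNS}) system under study is
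\begin{subequations}\label{eq:chns}
\begin{align}
\partial_t\phi+\nabla\cdot(\phi\bu)&=M\Delta\mu,\\
\mu&=\Psi'(\phi)-\varepsilon\Delta\phi,\\
\rho\,\partial_t\bu+\bJ\cdot\nabla\bu+\hf(\partial_t\rho+\nabla\cdot\bJ)\bu-\nabla\cdot(2\eta\DD\bu)+\nabla p&=-\phi\nabla\mu,\\
\nabla\cdot\bu&=0,
\end{align}
\end{subequations}
in $\Omega\times(0,T)$, with $\partial_n\phi=\partial_n\mu=0$ and $\bu={\bf 0}$ on $\partial\Omega$. Here $M>0$ is a constant mobility, $\eta=\eta(\phi)>0$ is the viscosity, $\DD$ is the symmetric gradient, and $\bJ=\rho\bu-M\rho'(\phi)\nabla\mu$ is the mass flux. If $\rho$ is affine on the range of $\phi$, then $\partial_t\rho+\nabla\cdot\bJ=0$, and \eqref{eq:chns} is the model of Abels, Garcke, and Gr\"un~\cite{abels12}. The form for general $\rho$, which allows for truncated density laws, appears in~\cite{abels16}.

We write $(\cdot,\cdot)$ and $\norm{\cdot}{}$ for the $L^2$ inner product and norm, and set
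\[
c(\bJ,\bu,\bv):=\hf\left[(\bJ\cdot\nabla\bu,\bv)-(\bJ\cdot\nabla\bv,\bu)\right],
\]
which is the weak form of $\bJ\cdot\nabla\bu+\hf(\nabla\cdot\bJ)\bu$. Regular solutions conserve $(\phi,1)$ and obey the energy law
\begin{equation}\label{eq:pde-energy}
\frac{d}{dt}E(\phi,\bu)=-\cD(\phi,\mu,\bu),\qquad \cD(\phi,\mu,\bu):=M\norm{\nabla\mu}{}^2+(2\eta(\phi)\DD\bu,\DD\bu).
\end{equation}

Our starting point is the work of Diegel, Wang, Wang, and Wise~\cite{diegel17}, who proved optimal energy norm error estimates for a coupled, energy stable, second order scheme with matched densities. They singled out two harder problems. One is to analyze fully decoupled schemes, such as that of Han and Wang~\cite{han15}. The other is to obtain optimal error bounds when the densities differ.

Both problems have received attention since. For matched densities, we mention the optimal $L^2$ estimates of~\cite{cai23}, the second order analysis with a logarithmic potential in~\cite{chen24}, and the study of the dependence on $\varepsilon$ for a first order scheme in~\cite{gao26}. Li, Zheng, Shen, and Liu~\cite{li23} propose decoupled schemes of orders one to five and give error estimates for the first order one. For non-matched densities, convergence without rates is established in~\cite{grun13,grun16}, and Chen, Du, Jing, and Wu~\cite{chendu} obtain optimal rates for a decoupled finite difference scheme. Pressure equations with constant coefficients were introduced for variable density flows by Guermond and Salgado~\cite{guermond09} and by Dong and Shen~\cite{dong12}, in schemes of order at most two.

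Beyond second order, separating the pressure from the velocity is difficult even for a single fluid; see~\cite{guermond06,shen93}. Guermond and Minev~\cite{guermond15} reach higher orders by artificial compressibility and defect correction, with a number of solves that grows with the order. Huang and Shen~\cite{huang25} prove stability and convergence for consistent splitting schemes of orders two to four. Their analysis is for constant density and viscosity, is continuous in space, and requires a $C^3$ boundary. Long-time bounds for high order single-fluid schemes are obtained with auxiliary variables in~\cite{huang26}. To our knowledge, the literature contains no error estimate of order higher than two in time for a fully decoupled scheme with variable density.

Here we solve the two problems of~\cite{diegel17} together, and at every order. For each $k\ge2$ and each polynomial degree $q\ge2$, we give a linear, fully decoupled, mass conservative, and unconditionally energy stable scheme for which
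\begin{align*}
&\max_n\big(\norm{\phi^n-\phi_h^n}{H^1}+\norm{\mu^n-\mu_h^n}{}+\norm{\bu^n-\bu_h^n}{H^1}\big)\\
&\qquad+\Big(\tau\sum_n\big(\norm{\mu^n-\mu_h^n}{H^1}^2+\norm{p^n-p_h^n}{}^2\big)\Big)^{1/2}\le C(\tau^k+h^q).
\end{align*}
This is Theorem~\ref{thm:error}. It requires no smallness of the density or viscosity contrast, and no relation between the time step $\tau$ and the mesh size $h$. The pressure converges at the full order, although it is computed from a Poisson problem with an artificial Neumann condition. The linear systems do not depend on $k$, and $k$ is not limited by the zero-stability of the backward differentiation formulas (BDF).

The construction starts from a first order scheme. Its defect with respect to the fully implicit BDF$k$ equations is $O(\tau)$. We predict this defect from earlier steps, with relative accuracy $O(\tau^{k-1})$, and add the prediction as a source. The predictor is damped by a parameter $b$, so that its composition with a backward difference has norm $O(b)$. The dangerous parts of the defect are backward differences of the pressure and of the time derivatives, and these quantities are controlled by the dissipation of the first order scheme. Thus the source can be absorbed once $b$ lies below an explicit threshold. The threshold involves the density ratio, and Proposition~\ref{prop:barrier} shows that it must.

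Several ingredients are known. The first order scheme combines the stabilized decoupling of Minjeaud~\cite{minjeaud13} and Shen and Yang~\cite{shen15} with the pressure update of~\cite{guermond09} and the rotational term of~\cite{timmermans96}. The pressure norm belongs to the preconditioner of Cahouet and Chabard~\cite{cahouet88}; see also~\cite{mardal13}. The predictor is Brown's exponential smoothing~\cite{brown63}. Rosales, Seibold, Shirokoff, and Zhou~\cite{rosales17,seibold19} used the same polynomials, with a small parameter, to make implicit-explicit multistep methods unconditionally stable. Falling back on a low order step after a failed test is familiar from conservation laws~\cite{clain11}. The new points are the stability estimate for the corrected pressure splitting with variable density and viscosity (Theorem~\ref{thm:linear}) and the error analysis built on it.

Section~\ref{sec:scheme} defines the scheme and establishes its stability. Section~\ref{sec:error} contains the error analysis. Appendix~\ref{app} proves a lifting lemma for the discrete divergence.

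\section{A Decoupled Mixed Finite Element Scheme of Order $k$ in Time}\label{sec:scheme}

\subsection{Definition of the Scheme}

\begin{asmp}\label{asmp:data}
The triangulations of $\Omega$ are conforming, shape-regular, and quasi-uniform, and every simplex has a vertex in the interior of $\Omega$. We have $\Psi\ge0$. The functions $\rho$, $\eta$, $\Psi''$, and a cut-off $\chi$ of the identity are smooth on $\mathbb{R}$ and bounded, with bounded derivatives. For some $\rho_0,\eta_0>0$ and $\kappa\ge1$,
\begin{equation}\label{eq:contrast}
\rho_0\le\rho\le\kappa\rho_0,\qquad \eta_0\le\eta\le\kappa\eta_0.
\end{equation}
\end{asmp}

A given solution of \eqref{eq:chns} is unaffected if the coefficients are altered outside the range of $\phi$. After such a truncation, our error estimates therefore cover the quartic potential, as well as the logarithmic potential for solutions separated from $\pm1$.

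Let $\mathcal{M}_r^h$ be the space of continuous piecewise polynomials of degree at most $r$. For $q\ge2$, set
\[
S_h:=\mathcal{M}_q^h,\qquad \Xh:=\big[\mathcal{M}_q^h\cap H_0^1(\Omega)\big]^d,\qquad Q_h:=\mathcal{M}_{q-1}^h\cap L_0^2(\Omega).
\]
Define $\Delta_h:S_h\to S_h$, $\sB:\Xh\to Q_h$, and $\sT:Q_h\to Q_h$ by
\[
(\Delta_h\psi,\nu)=-(\nabla\psi,\nabla\nu),\qquad(\sB\bv,\xi)=(\bv,\nabla\xi),\qquad(\nabla\sT\pi,\nabla\xi)=(\pi,\xi),
\]
for all $\nu\in S_h$ and $\xi\in Q_h$. By Lemma~\ref{lem:lift}, there is a $\beta\in(0,1]$, independent of $h$, such that every $\xi\in Q_h$ has a lifting $\bv\in\Xh$ with
\begin{equation}\label{eq:lift}
\sB\bv=\xi,\qquad\beta^2\norm{\bv}{}^2\le(\sT\xi,\xi),\qquad\beta\norm{\nabla\bv}{}\le\norm{\xi}{}.
\end{equation}
The pressure will be updated with the operator
\[
\sG:=\tau^{-1}\sK\sB,\qquad \sK:=\hf(\rho_0\sT+\tau\eta_0 I).
\]
An application of $\sG$ costs one Poisson solve and one mass matrix solve. We give $Q_h$ the inner product $\langle\pi,\xi\rangle:=(\sK^{-1}\pi,\xi)$, with norm $\norm{\cdot}{Q}$. For $\bv\in\Xh$ and functionals $f$ on $\Xh$, put
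\[
\norm{\bv}{\tau}^2:=\rho_0\norm{\bv}{}^2+\tau\eta_0\norm{\nabla\bv}{}^2,\qquad\norm{f}{*}:=\sup_{\bv\in\Xh}\frac{f(\bv)}{\norm{\bv}{\tau}}.
\]

Fix $k\ge2$, and let $t_n:=(n+2k-2)\tau$ for $2-2k\le n\le N$, with $t_N=T$. The levels $n\le0$ carry the starting values. For a sequence $x$, we write $\zeta x^n:=x^{n-1}$, $\delta:=1-\zeta$, and $\dtau:=\delta/\tau$. The BDF$k$ operator is
\[
\Dtau:=\frac1\tau\sum_{j=1}^k\frac{\delta^j}{j}=\big(1+\delta\,\varpi(\delta)\big)\dtau,\qquad\varpi(s):=\sum_{j=2}^k\frac{s^{j-2}}{j}.
\]
We fix a damping parameter $b$, independent of $\tau$ and $h$, such that
\begin{equation}\label{eq:b}
0<b\le\frac{\beta^2}{2^{k+5}\,k\,\kappa}.
\end{equation}
Given $(x^n)_{n\ge2-k}$, set $\cF x^n:=0$ for $n\le0$, and define $\cF x^n$ and $\cP x^n$ for $n\ge1$ by
\begin{equation}\label{eq:filter}
\big(1-(1-b)\zeta\big)^{k-1}\cF x^n=\delta^{k-1}x^n,\qquad\cP x^n:=x^n-\cF x^n.
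\end{equation}
The term $x^n$ cancels in $\cP x^n$. Hence $\cP x^n$ is an explicit prediction of $x^n$, computed by a recurrence of length $k-1$. For $k=2$ it is an exponential moving average of the past values. The choice $b=1$ would give polynomial extrapolation.

For a sequence $U=(\phi,\mu,\bu,p)$, abbreviate $\rho^n=\rho(\phi^n)$, $\chi^n=\chi(\phi^n)$, and $\bJ^{n,j}=\rho^n\bu^j-M\rho'(\phi^n)\nabla\mu^n$. The inertial and capillary terms have the first and $k$th order discretizations
\begin{align*}
\cN_1^n(U;\bv)&:=\big(\rho^{n-1}\dtau\bu^n+\hf(\dtau\rho^n)\bu^n+\chi^{n-1}\nabla\mu^n,\bv\big)+c(\bJ^{n,n-1},\bu^n,\bv),\\
\cN_k^n(U;\bv)&:=\big(\rho^{n}\Dtau\bu^n+\hf(\Dtau\rho^n)\bu^n+\chi^{n}\nabla\mu^n,\bv\big)+c(\bJ^{n,n},\bu^n,\bv).
\end{align*}
Let $S_1:=\norm{\chi}{L^\infty}^2/\rho_0$, $S_2:=\hf\norm{\Psi''}{L^\infty}$, and $\Theta(s):=\Psi'(s)-S_2s$. The four defects are
\begin{align*}
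d_1^n(U;\nu)&:=\big((\dtau-\Dtau)\phi^n,\nu\big)+\big(\tau S_1\nabla\mu^n+\delta(\chi\bu)^n,\nabla\nu\big),&d_2^n(U)&:=\delta\Theta(\phi)^n,\\
d_3^n(U;\bv)&:=\cN_1^n(U;\bv)-\cN_k^n(U;\bv),&d_4^n(U)&:=\delta p^n.
\end{align*}

The scheme computes $U_h^n=(\phi_h^n,\mu_h^n,\bu_h^n,p_h^n)\in S_h\times S_h\times\Xh\times Q_h$, for $n\ge1$, as follows. Form the explicit sources $r_i^n:=\cP d_i^n(U_h)$, and solve
\begin{subequations}\label{eq:scheme}
\begin{align}
(\dtau\phi_h^n,\nu)+(M+\tau S_1)(\nabla\mu_h^n,\nabla\nu)-\big(\chi(\phi_h^{n-1})\bu_h^{n-1},\nabla\nu\big)&=r_1^n(\nu),\label{eq:scheme-a}\\
(\mu_h^n,\psi)-\varepsilon(\nabla\phi_h^n,\nabla\psi)-\big(\Psi'(\phi_h^{n-1})+S_2\delta\phi_h^n,\psi\big)&=(r_2^n,\psi),\label{eq:scheme-b}\\
\cN_1^n(U_h;\bv)+\big(2\eta(\phi_h^n)\DD\bu_h^n,\DD\bv\big)+\big(\nabla(p_h^{n-1}+r_4^n+\sG\bu_h^{n-1}),\bv\big)&=r_3^n(\bv),\label{eq:scheme-c}\\
\delta p_h^n-\sG\bu_h^n&=r_4^n,\label{eq:scheme-d}
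\end{align}
\end{subequations}
for all $\nu,\psi\in S_h$ and $\bv\in\Xh$. The first two equations are a constant coefficient linear system for $(\phi_h^n,\mu_h^n)$. The third is then a linear equation for $\bu_h^n$ alone, and the fourth gives $p_h^n$.

The step ends with an \emph{energy test}. Let $\cD^n:=\cD(\phi_h^n,\mu_h^n,\bu_h^n)$, and introduce the modified energy
\[
\tilde E^n:=E(\phi_h^n,\bu_h^n)+\frac{\tau^2}{2}\norm{p_h^n}{Q}^2+\frac{\tau\eta_0}{2}\norm{\nabla\cdot\bu_h^n}{}^2.
\]
With $\lambda:=\tau+h$ and $z^0:=\lambda$, update the scalar
\begin{equation}\label{eq:reserve}
z^n:=\min\Big\{\lambda,\ z^{n-1}+\tilde E^{n-1}-\tilde E^n-\frac\tau2\cD^n\Big\}.
\end{equation}
If $z^n\ge0$, the step is accepted. Otherwise, $U_h^n$ and $z^n$ are recomputed once, with all four sources in \eqref{eq:scheme} replaced by zero.

\begin{rem}
The test needs no further solves after initialization, since $\sK^{-1}p_h^n$ can be carried along by applying $\sK^{-1}$ to the recurrence \eqref{eq:scheme-d}.
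\end{rem}

\subsection{Unconditional Energy Stability}

\begin{lem}\label{lem:G}
For all $h,\tau>0$, $\bv\in\Xh$, and $\pi\in Q_h$,
\begin{gather}
(\bv,\nabla\pi)=\tau\langle\sG\bv,\pi\rangle,\qquad\tau^2\norm{\sG\bv}{Q}^2\le\hf\big(\rho_0\norm{\bv}{}^2+\tau\eta_0\norm{\nabla\cdot\bv}{}^2\big),\label{eq:G}\\
\norm{\pi}{Q}\le\frac{\sqrt2}{\beta}\norm{(\nabla\pi,\cdot)}{*},\label{eq:infsup}\\
\norm{\pi}{Q}^2\le\min\Big\{\frac2{\rho_0}\norm{\nabla\pi}{}^2,\frac{2}{\tau\eta_0}\norm{\pi}{}^2\Big\},\qquad\norm{\pi}{}^2\le C(1+\tau)\norm{\pi}{Q}^2.\label{eq:Qnorm}
\end{gather}
\end{lem}

\begin{proof}
The identity in \eqref{eq:G} is the definition of $\sG$. The inequality follows from $\tau^2\norm{\sG\bv}{Q}^2=(\sK\sB\bv,\sB\bv)$, since $(\sT\sB\bv,\sB\bv)\le\norm{\bv}{}^2$ and $\norm{\sB\bv}{}\le\norm{\nabla\cdot\bv}{}$. For \eqref{eq:infsup}, let $\bv$ be the lifting \eqref{eq:lift} of $\xi=\sK^{-1}\pi$. Then $(\bv,\nabla\pi)=\norm{\pi}{Q}^2$ and $\beta^2\norm{\bv}{\tau}^2\le2(\sK\xi,\xi)=2\norm{\pi}{Q}^2$. Finally, \eqref{eq:Qnorm} expresses the operator inequalities $2\sK\ge\rho_0\sT$, $2\sK\ge\tau\eta_0I$, and $\sK\le C(1+\tau)I$.
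\end{proof}

We record two elementary facts. If $\eta\ge\eta_0$ and $\bv\in{\bf H}_0^1(\Omega)$, integration by parts gives
\begin{equation}\label{eq:korn}
(2\eta\DD\bv,\DD\bv)\ge\eta_0\norm{\nabla\bv}{}^2+\eta_0\norm{\nabla\cdot\bv}{}^2\ge2\eta_0\norm{\nabla\cdot\bv}{}^2.
\end{equation}
If $\pi^n=\pi^{n-1}+\gamma^n+\psi^n$ in $Q_h$, expanding the squares gives
\begin{equation}\label{eq:pressure-identity}
2\langle\psi^n,\pi^{n-1}+\gamma^n+\psi^{n-1}\rangle=\norm{\pi^n}{Q}^2-\norm{\pi^{n-1}+\gamma^n}{Q}^2+\norm{\psi^{n-1}}{Q}^2-\norm{\delta\psi^n}{Q}^2.
\end{equation}

\begin{thm}\label{thm:energy}
Take any starting values for which $(\phi_h^n,1)$ is the same for all $n\le0$. For any $h,\tau>0$, the scheme is uniquely solvable and mass conservative, $0\le z^n\le\tau+h$, and
\begin{equation}\label{eq:energy-law}
\tilde E^n+z^n+\frac\tau2\cD^n\le\tilde E^{n-1}+z^{n-1},\qquad n\ge1.
\end{equation}
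In particular, $E(\phi_h^\ell,\bu_h^\ell)+\frac\tau2\sum_{n=1}^\ell\cD^n\le\tilde E^0+\tau+h$ for all $\ell\ge1$.
\end{thm}

\begin{proof}
A solution $(\phi,\mu)$ of the homogeneous form of \eqref{eq:scheme-a} -- \eqref{eq:scheme-b} satisfies $(\phi,1)=0$ and
$\varepsilon\norm{\nabla\phi}{}^2+S_2\norm{\phi}{}^2+\tau(M+\tau S_1)\norm{\nabla\mu}{}^2=0$, so it vanishes. The bilinear form in \eqref{eq:scheme-c} is coercive, because $c$ is skew and the coefficient of $\bu_h^n$ in the mass term is $(\rho(\phi_h^n)+\rho(\phi_h^{n-1}))/(2\tau)$. If the mass is constant up to level $n-1$, then $d_1^j(U_h;1)=0$ for $j<n$. Hence $r_1^n(1)=0$, and $\nu=1$ in \eqref{eq:scheme-a} gives $(\delta\phi_h^n,1)=0$.

Inequality \eqref{eq:energy-law} is contained in \eqref{eq:reserve}. What must be shown is that $z^n\ge0$ after a step without sources. In such a step, take $\nu=\tau\mu_h^n$, $\psi=\delta\phi_h^n$, and $\bv=\tau\bu_h^n$. Use Taylor's formula for $\Psi$ and the choice of $S_2$, and apply \eqref{eq:G} and \eqref{eq:pressure-identity}, with $\gamma^n=0$, to the pressure term. This gives
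\begin{align*}
&\delta\Big(E(\phi_h^n,\bu_h^n)+\frac{\tau^2}{2}\norm{p_h^n}{Q}^2\Big)+\tau\cD^n+\tau^2S_1\norm{\nabla\mu_h^n}{}^2+\frac{\rho_0}{2}\norm{\delta\bu_h^n}{}^2\\
&\qquad\le\frac{\tau^2}{2}\norm{\sG\delta\bu_h^n}{Q}^2-\tau\big(\chi(\phi_h^{n-1})\nabla\mu_h^n,\delta\bu_h^n\big)\\
&\qquad\le\frac{\rho_0}{2}\norm{\delta\bu_h^n}{}^2+\frac{\tau\eta_0}{2}\big(\norm{\nabla\cdot\bu_h^n}{}^2+\norm{\nabla\cdot\bu_h^{n-1}}{}^2\big)+\tau^2S_1\norm{\nabla\mu_h^n}{}^2.
\end{align*}
Therefore $\delta\tilde E^n+\tau\cD^n\le\tau\eta_0\norm{\nabla\cdot\bu_h^n}{}^2\le\frac\tau2\cD^n$, by \eqref{eq:korn}, and so $z^n\ge z^{n-1}\ge0$.
\end{proof}

\subsection{Unconditional Stability of the Corrected Pressure Splitting}

The energy test plays no role in this subsection. Fix $1\le\ell\le N$, and write
\[
\tn{x}{Y}:=\Big(\tau\sum_{n\le\ell}\norm{x^n}{Y}^2\Big)^{1/2}.
\]
The sum runs over the levels at which $x$ is defined, and $Y=L^2$ if no subscript is shown. Thus $\tn{\zeta x}{Y}$ involves only levels below $\ell$. We call a sequence \emph{causal} if it vanishes for $n\le0$. Set
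\[
\cZ:=\delta\,\varpi(\delta)\cP,\qquad\sigma:=2^{k-1}kb\le\frac{\beta^2}{64\kappa}.
\]

\begin{lem}\label{lem:filter}
For a sequence $(x^n)_{n\ge2-k}$ in a Hilbert space $Y$, we have
\begin{gather}
\tn{\cF x}{Y}\le C\tn{\delta^{k-1}x}{Y},\qquad\tn{\cP x}{Y}\le C\tn{\zeta x}{Y},\qquad\max_{n\le\ell}\norm{\cF x^n}{Y}\le C\max_{n\le\ell}\norm{x^n}{Y},\label{eq:filter-a}\\
\sum_{n=1}^\ell\norm{\delta\cF x^n}{Y}\le C\Big(\norm{\delta^{k-1}x^1}{Y}+\sum_{n=2}^\ell\norm{\delta^kx^n}{Y}\Big),\label{eq:filter-b}
\end{gather}
where $C=C(k,b)$. On causal sequences, $\delta$, $\cF$, $\cP$, and $\cZ$ commute, $\Dtau+\cF(\dtau-\Dtau)=(1+\cZ)\dtau$, and
\begin{equation}\label{eq:filter-c}
\tn{\cF x}{Y}\le2\tn{x}{Y},\qquad\tn{\cP\delta x}{Y}\le\sigma\tn{x}{Y},\qquad\tn{\cZ x}{Y}\le\sigma\tn{x}{Y}.
\end{equation}
\end{lem}

\begin{proof}
Extend $(\delta^{k-1}x^n)_{n\ge1}$ by zero. By \eqref{eq:filter}, $\cF x$ is the convolution of this sequence with a non-negative kernel of sum $b^{1-k}$. Young's inequality gives \eqref{eq:filter-a} and \eqref{eq:filter-b}. In the bound for $\cP x$ we may take $x^\ell=0$, since that value is not used.

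On causal sequences, each operator multiplies the generating function $\sum x^n\zeta^n$ by a function analytic on $|\zeta|\le1$. By Parseval's identity, its norm is at most the maximum modulus of that function on $|\zeta|=1$. The multiplier of $\cF$ is $F^{k-1}$, where $F:=(1-\zeta)/(1-(1-b)\zeta)$. On the circle,
\[
|1-(1-b)\zeta|^2=b^2+(1-b)|1-\zeta|^2\ge(1-b/2)^2|1-\zeta|^2.
\]
Since $kb\le1$, it follows that $|F|^j\le2$ for $j\le k$. The multiplier of $\cP\delta$ is
\[
(1-\zeta)(1-F^{k-1})=b\,\zeta\sum_{j=1}^{k-1}F^j,
\]
which has modulus at most $2kb$. As $|\varpi(1-\zeta)|\le2^{k-2}$, we obtain \eqref{eq:filter-c}. The operator identity follows from $\cF=1-\cP$ and $\Dtau-\dtau=\delta\varpi(\delta)\dtau$.
\end{proof}

The next theorem is the main result of this section. It treats the linear system that the velocity and pressure errors will satisfy.

\begin{thm}\label{thm:linear}
Let $\tau\le1$. Let $\rho^n,\eta^n\in L^\infty(\Omega)$, $0\le n\le\ell$, satisfy \eqref{eq:contrast} and $\norm{\dtau\rho^n}{L^\infty}+\norm{\dtau\eta^n}{L^\infty}\le L$. Put $a^n(\bw,\bv):=(2\eta^n\DD\bw,\DD\bv)$. Suppose that $\be^n\in\Xh$, $\pi^n,g^n\in Q_h$, and $f^n\in\Xh'$ are causal and satisfy, for $1\le n\le\ell$,
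\begin{subequations}\label{eq:linear}
\begin{align}
\big((1+\cZ)(\rho\dtau\be)^n,\bv\big)+a^n(\be^n,\bv)+\big(\nabla(\pi^n-\delta\sG\be^n),\bv\big)&=f^n(\bv),\quad\forall\,\bv\in\Xh,\label{eq:linear-a}\\
\cF\delta\pi^n-\sG\be^n&=g^n.\label{eq:linear-b}
\end{align}
\end{subequations}
Then, for some $C>0$ that is independent of $h$, $\tau$, and $\ell$,
\begin{equation}\label{eq:linear-estimate}
\max_{n\le\ell}\norm{\nabla\be^n}{}+\tn{\dtau\be}{}+\tn{\pi}{}\le C\big(\tn{f}{*}+\tn{g}{Q}\big).
\end{equation}
\end{thm}

\begin{proof}
We first remove $f$ with the help of a coupled problem, and then estimate the effect of the splitting.

\medskip\noindent\textbf{Part 1:} (The coupled problem.) Let $(\bE,P)$ be the causal solution in $\Xh\times Q_h$ of
\begin{equation}\label{eq:coupled}
\big((1+\cZ)(\rho\dtau\bE)^n,\bv\big)+a^n(\bE^n,\bv)+(\nabla P^n,\bv)=f^n(\bv),\qquad\sB\bE^n=0.
\end{equation}
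It exists by \eqref{eq:lift}, because $\cZ$ involves only earlier levels. Take $\bv=\tau\dtau\bE^n$ and sum. The term with $\cZ$ is at most $\sigma\kappa\rho_0\tn{\dtau\bE}{}^2\le\frac{\rho_0}{2}\tn{\dtau\bE}{}^2$ in modulus, so that
\[
\hf\tn{\dtau\bE}{\tau}^2+\frac{\eta_0}{2}\norm{\nabla\bE^\ell}{}^2\le\tn{f}{*}\tn{\dtau\bE}{\tau}+L\tn{\zeta\nabla\bE}{}^2.
\]
The same holds with any smaller upper index. Gronwall's inequality bounds $\tn{\dtau\bE}{\tau}$ and $\max_n\norm{\nabla\bE^n}{}$ by $C\tn{f}{*}$. Testing \eqref{eq:coupled} with the lifting of $P^n$ gives the same bound for $\tn{P}{}$. Next, the difference of \eqref{eq:coupled} at two consecutive levels is
\[
(\nabla\delta P^n,\bv)=\delta f^n(\bv)-\big(\delta(1+\cZ)(\rho\dtau\bE)^n,\bv\big)-\tau a^n(\dtau\bE^n,\bv)-\tau\big(2\dtau\eta^n\,\DD\bE^{n-1},\DD\bv\big).
\]
Each term on the right is bounded by $C\tn{f}{*}$ in the norm $\tn{\cdot}{*}$. With \eqref{eq:infsup}, we conclude that
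\begin{equation}\label{eq:part1}
\max_{n\le\ell}\norm{\nabla\bE^n}{}+\tn{\dtau\bE}{}+\tn{P}{}+\tn{\delta P}{Q}\le C\tn{f}{*}.
\end{equation}
Since $\sG\bE=0$, the pair $(\be-\bE,\pi-P)$ solves \eqref{eq:linear} with $0$ in place of $f$ and $g-\cF\delta P$ in place of $g$. By \eqref{eq:part1} and \eqref{eq:filter-c}, it remains to prove the theorem when $f=0$.

\medskip\noindent\textbf{Part 2:} ($f=0$.) Put $\psi:=\sG\be$, $\gamma:=\cP\delta\pi+g$, and $\pi_\star:=\pi-\delta\psi$. By \eqref{eq:linear-b},
\[
\pi^n=\pi^{n-1}+\gamma^n+\psi^n,\qquad\pi_\star^n=\pi^{n-1}+\gamma^n+\psi^{n-1}.
\]
Define
\[
I:=\tn{\sqrt\rho\,\dtau\be}{},\qquad V^2:=\sum_{n=1}^\ell\big(a^n(\be^n,\be^n)-\eta_0\norm{\nabla\cdot\be^n}{}^2\big),\qquad W^2:=\tfrac14I^2+V^2+\hf\tn{\zeta\psi}{Q}^2.
\]
The sum in $V^2$ carries no factor $\tau$. By \eqref{eq:korn}, $V^2$ dominates each of $\hf\sum a^n(\be^n,\be^n)$, $\eta_0\sum\norm{\nabla\be^n}{}^2$, and $\eta_0\sum\norm{\nabla\cdot\be^n}{}^2$. From \eqref{eq:G},
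\begin{equation}\label{eq:dpsi}
\tn{\delta\psi}{Q}^2\le\hf I^2+2\eta_0\sum_{n=1}^\ell\norm{\nabla\cdot\be^n}{}^2\le\hf I^2+2V^2.
\end{equation}
Consequently $\tn{\delta\psi}{Q}\le\sqrt2W$ and $\tn{\psi}{Q}^2\le2\tn{\zeta\psi}{Q}^2+2\tn{\delta\psi}{Q}^2\le4W^2$.

Take $\bv=\be^n$ in \eqref{eq:linear-a} and sum over $n$. The pressure term is $\tau\sum\langle\psi^n,\pi_\star^n\rangle$. Applying \eqref{eq:pressure-identity} and the first inequality in \eqref{eq:dpsi}, we find
\begin{equation}\label{eq:key}
\frac{\rho_0}{2\tau}\norm{\be^\ell}{}^2+W^2\le\frac L2\sum_{n=1}^{\ell-1}\norm{\be^n}{}^2+\tn{\pi}{Q}\tn{\gamma}{Q}+\hf\tn{\gamma}{Q}^2+\Big|\sum_{n=1}^\ell\big(\cZ(\rho\dtau\be)^n,\be^n\big)\Big|.
\end{equation}

The central observation is that $W$ controls the pressure itself. Let $K:=\sqrt{2\kappa}/\beta$, so that $K\ge\sqrt2$ and $\sigma K^2\le\frac1{32}$. We have $a^n(\bv,\bv)\le\frac{2\kappa}{\tau}\norm{\bv}{\tau}^2$. Hence \eqref{eq:linear-a} and the Cauchy-Schwarz inequality give
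\[
\tn{(\nabla\pi_\star,\cdot)}{*}\le\sqrt\kappa\big((1+\sigma)I+2V\big)\le3\sqrt\kappa\,W.
\]
By \eqref{eq:infsup}, $\tn{\pi_\star}{Q}\le3KW$, and therefore $\tn{\pi}{Q}\le4KW$. Moreover, $\tn{\gamma}{Q}\le\sigma\tn{\pi}{Q}+\tn{g}{Q}$ by \eqref{eq:filter-c}. Thus
\begin{equation}\label{eq:absorb1}
\tn{\pi}{Q}\tn{\gamma}{Q}+\hf\tn{\gamma}{Q}^2\le17\sigma K^2W^2+5KW\tn{g}{Q}+\hf\tn{g}{Q}^2.
\end{equation}

For the last term of \eqref{eq:key}, let $\cZ':=\cZ(1+\cZ)^{-1}$, whose norm is at most $2\sigma$. Apply $\cZ'$ to \eqref{eq:linear-a} with $\bv$ fixed, and then choose $\bv=\be^n$. The result is
\[
\big(\cZ(\rho\dtau\be)^n,\be^n\big)=-\big(\cZ'(2\eta\DD\be)^n,\DD\be^n\big)-\tau\langle\cZ'\pi_\star^n,\psi^n\rangle.
\]
Since $\sum\norm{2\eta^n\DD\be^n}{}^2\le4\kappa\eta_0V^2$ and $\sum\norm{\DD\be^n}{}^2\le V^2/\eta_0$, we obtain
\begin{equation}\label{eq:absorb2}
\Big|\sum_{n=1}^\ell\big(\cZ(\rho\dtau\be)^n,\be^n\big)\Big|\le2\sigma\big(2\sqrt\kappa\,V^2+6KW^2\big)\le11\sigma K^2W^2.
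\end{equation}
The multiples of $W^2$ in \eqref{eq:absorb1} and \eqref{eq:absorb2} add up to at most $\frac78W^2$. Young's inequality now turns \eqref{eq:key} into
\[
\frac{\rho_0}{2}\,\frac{\norm{\be^\ell}{}^2}{\tau}+\frac{W^2}{16}\le\frac L2\,\tau\sum_{n=1}^{\ell-1}\frac{\norm{\be^n}{}^2}{\tau}+C\tn{g}{Q}^2,
\]
and Gronwall's inequality gives $W\le C\tn{g}{Q}$. This proves \eqref{eq:linear-estimate}, because $\eta_0\max_n\norm{\nabla\be^n}{}^2\le V^2$, $\rho_0\tn{\dtau\be}{}^2\le I^2$, and $\tn{\pi}{}\le C\tn{\pi}{Q}\le CW$.
\end{proof}

We close the section by showing that no fixed $b$ can serve for all density ratios. Consider the Stokes equations for the heavy fluid alone, with constant density $\kappa\rho_0$ and discrete viscous operator $\mathsf{A}$. A general multistep splitting with the Poisson operator $\rho_0\sT$ has the form
\begin{equation}\label{eq:general}
\frac{\kappa\rho_0}{\tau}P_1(\zeta)\bu+P_2(\zeta)(\mathsf{A}\bu+\sB^*p)=0,\qquad P_3(\zeta)p=\frac{\rho_0}{\tau}P_4(\zeta)\sT\sB\bu+P_5(\zeta)\sB\bu.
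\end{equation}
Here the $P_i$ are real polynomials, $P_1$ has a simple zero at $\zeta=1$, and $P_2(1)P_4(1)\ne0$. If $P_3$ has a zero of order $j$ at $\zeta=1$, the divergence constraint is formally perturbed at order $\tau^{j+1}$. The incremental update of~\cite{guermond09} has $j=1$, and a perturbation smaller than $O(\tau^2)$ requires $j\ge2$. The homogeneous form of \eqref{eq:linear}, written for $\be$ and $\pi_\star$, has $j=k$.

\begin{prop}\label{prop:barrier}
Suppose that $j\ge2$. There is a $\kappa_0$, depending only on the polynomials, with the following property. For every $\kappa\ge\kappa_0$ and every mesh, there is a $y_0<1$ such that, for all sufficiently small $\tau$, \eqref{eq:general} has a nonzero complex solution of the form $y^{-n}(\bu,p)$ with $0<|y|\le y_0$.
\end{prop}

\begin{proof}
Multiply both equations by $\tau$ and use $(\bu,\tau p)$ as the unknown. The characteristic determinant is then a polynomial in $y$ and $\tau$. At $\tau=0$, it is a nonzero multiple of
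\[
P_1(y)^{\dim\Xh-\dim Q_h}\prod_i\Big(P_1(y)P_3(y)+\frac{\Lambda_i}{\kappa}P_2(y)P_4(y)\Big),
\]
where $\Lambda_i\in(0,1]$ are the eigenvalues of $\sT\sB\sB^*$. This does not vanish identically. With $s=1-y$, we have $P_1P_3/(P_2P_4)=c_0s^{j+1}(1+O(s))$ for some $c_0\ne0$. As $\Lambda_i/\kappa\to0$, the $i$th factor therefore has $j+1$ zeros asymptotic to the solutions of $c_0s^{j+1}=-\Lambda_i/\kappa$. Since $j+1\ge3$, one of them has $|\arg s|\le\frac\pi3+o(1)$. It satisfies $0<|y|<1$ when $\kappa$ is large, and it persists for small $\tau$ by Hurwitz's theorem.
\end{proof}

\section{Error Estimates for the Fully Discrete Scheme}\label{sec:error}

\begin{asmp}\label{asmp:regularity}
The solution $U=(\phi,\mu,\bu,p)$ of \eqref{eq:chns} satisfies
\[
\phi,\ \mu,\ u_1,\dots,u_d\in C^{k+1}\big([0,T];H^{q+1}(\Omega)\cap W^{2,\infty}(\Omega)\big),\qquad p\in C^{k+1}\big([0,T];H^q(\Omega)\cap L_0^2(\Omega)\big),
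\]
and $\chi(s)=s$ on the range of $\phi$.
\end{asmp}

In this section $\lambda=\tau+h\le1$ and $R:=\tau^k+h^q$, so that $R\le\lambda^2$. Constants may depend on $U$, $T$, $k$, $q$, $b$, the mesh family, and the data of the model, but not on $h$, $\tau$, or $\ell$. We write $U^n:=U(t_n)$. The symbols $\rho$, $\eta$, $\chi$, and $\bJ$ now refer to the exact solution.

Let $\hat\phi,\hat\mu\in S_h$ be the mean-preserving Ritz projections of $\phi$ and $\mu$. Let $(\hat\bu,\hat p)\in\Xh\times Q_h$ be the Stokes projection with the exact viscosity:
\begin{equation}\label{eq:stokes-projection}
\big(2\eta\DD(\hat\bu-\bu),\DD\bv\big)+\big(\nabla(\hat p-p),\bv\big)=0,\quad\forall\,\bv\in\Xh,\qquad\sB\hat\bu=0.
\end{equation}
As in~\cite{diegel17}, we start from projections of the exact solution:
\begin{equation}\label{eq:start}
U_h^n:=(\hat\phi^n,\hat\mu^n,\hat\bu^n,\hat p^n),\qquad2-2k\le n\le0.
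\end{equation}
For $\psi\in\{\phi,\mu\}$ and $0\le j\le k+1$, we have the standard estimates
\begin{gather}
\norm{\partial_t^j(\hat\psi-\psi)}{H^1}+\norm{\partial_t^j(\hat\bu-\bu)}{H^1}+\norm{\partial_t^j(\hat p-p)}{}\le Ch^q,\label{eq:proj-a}\\
\norm{\partial_t^j(\hat\psi-\psi)}{L^\infty\cap W^{1,3}}\le Ch^{3/2},\qquad\norm{\hat\psi}{W^{1,6}}+\norm{\hat\bu}{L^\infty}+\norm{\nabla\partial_t^j\hat p}{}\le C.\label{eq:proj-b}
\end{gather}
For the Stokes projection, \eqref{eq:proj-a} is obtained by differentiating \eqref{eq:stokes-projection} in time and using induction on $j$. The bounds \eqref{eq:proj-b} follow from \eqref{eq:proj-a} by comparison with an interpolant and inverse inequalities, as $q\ge2$. We also use the discrete Sobolev inequality on convex domains (cf.~\cite{heywood82}),
\begin{equation}\label{eq:sobolev}
\norm{\nu}{L^\infty}\le C\norm{\nu}{W^{1,6}}\le C\big(\norm{\Delta_h\nu}{}+\norm{\nu}{}\big),\qquad\forall\,\nu\in S_h.
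\end{equation}
It holds because $\nu$ is the Ritz projection of an $H^2$ solution of the Neumann problem with datum $\Delta_h\nu$.

Until the last part of the proof of Theorem~\ref{thm:error}, $U_h$ denotes the solution of \eqref{eq:scheme} \emph{with every step accepted}. Define the discrete errors, which are causal, and the total errors by
\begin{gather*}
e_\phi:=\phi_h-\hat\phi,\qquad e_\mu:=\mu_h-\hat\mu,\qquad\be:=\bu_h-\hat\bu,\qquad\pi:=p_h-\hat p,\\
\theta:=\phi_h-\phi,\qquad\vartheta:=\mu_h-\mu,\qquad\bw:=\bu_h-\bu.
\end{gather*}
We shall estimate
\begin{align*}
A_\ell&:=\max_{n\le\ell}\big(\norm{e_\phi^n}{W^{1,6}}+\norm{e_\mu^n}{}\big)+\tn{\dtau e_\phi}{}+\tn{\Delta_he_\mu}{},\\
B_\ell&:=\max_{n\le\ell}\norm{\nabla\be^n}{}+\tn{\dtau\be}{}+\tn{\pi}{},
\end{align*}
where $A_0=B_0=0$. For a function $\Phi$ with bounded first and second derivatives, put $\Phi_\Delta:=\Phi(\phi_h)-\Phi(\phi)$. Since $\nabla\phi$ and $\partial_t\phi$ are bounded, the chain rule and the mean value theorem give the pointwise bounds
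\begin{equation}\label{eq:composition}
|\Phi_\Delta|\le C|\theta|,\qquad|\nabla\Phi_\Delta|\le C\big(|\nabla\theta|+|\theta|\big),\qquad|\dtau\Phi_\Delta|\le C\big(|\dtau\theta|+|\theta|+|\zeta\theta|\big).
\end{equation}
By \eqref{eq:proj-b}, the first and third bounds also hold with $\hat\phi$ and $e_\phi$ in place of $\phi$ and $\theta$.

Because $r_i=d_i-\cF d_i$, the scheme is a perturbation of the implicit BDF$k$ method:
\begin{subequations}\label{eq:bdf}
\begin{align}
(\Dtau\phi_h,\nu)+\big(M\nabla\mu_h-\chi(\phi_h)\bu_h,\nabla\nu\big)+\cF d_1(U_h;\nu)&=0,\label{eq:bdf-a}\\
(\mu_h,\psi)-\varepsilon(\nabla\phi_h,\nabla\psi)-\big(\Psi'(\phi_h)-\cF\delta\Theta(\phi_h),\psi\big)&=0,\label{eq:bdf-b}\\
\cN_k(U_h;\bv)+\cF d_3(U_h;\bv)+\big(2\eta(\phi_h)\DD\bu_h,\DD\bv\big)+\big(\nabla(p_h-\delta\sG\bu_h),\bv\big)&=0,\label{eq:bdf-c}\\
\cF\delta p_h-\sG\bu_h&=0.\label{eq:bdf-d}
\end{align}
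\end{subequations}

\begin{lem}\label{lem:truncation}
For $n\ge1$, the exact solution satisfies
\begin{align*}
(\Dtau\phi,\nu)+(M\nabla\mu-\chi\bu,\nabla\nu)+\cF d_1(U;\nu)&=(\mathcal{T}_1,\nu),\\
\cN_k(U;\bv)+\cF d_3(U;\bv)+(2\eta\DD\bu,\DD\bv)+(\nabla p,\bv)&=(\mathcal{T}_3,\bv),
\end{align*}
where $\tn{\mathcal{T}_1}{}+\tn{\mathcal{T}_3}{}\le C\tau^k$. Moreover,
\begin{equation}\label{eq:truncation}
\tn{\cF\delta\hat p}{Q}+\sum_{n=1}^\ell\norm{\delta\cF\delta\Theta(\hat\phi)^n}{}\le C\tau^k.
\end{equation}
\end{lem}

\begin{proof}
Replacing $\partial_t$ by $\Dtau$ causes an error $O(\tau^k)$ in $L^2$. After an integration by parts, which produces no boundary terms, $d_1(U)$ and $d_3(U)$ are represented by the functions
\begin{gather*}
(\dtau-\Dtau)\phi-\tau S_1\Delta\mu-\delta\nabla\cdot(\chi\bu),\\
\rho(\dtau-\Dtau)\bu-(\delta\rho)\dtau\bu+\hf\big((\dtau-\Dtau)\rho\big)\bu-(\delta\chi)\nabla\mu-\rho\,\delta\bu\cdot\nabla\bu-\hf\big(\nabla\cdot(\rho\,\delta\bu)\big)\bu.
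\end{gather*}
Every term is $\tau$ times a function that is bounded in $C^{k-1}$ in time with values in $L^2$. Its difference of order $k-1$ is therefore $O(\tau^k)$, and \eqref{eq:filter-a} applies. Next, $\norm{\delta^k\hat p^n}{Q}\le C\norm{\nabla\delta^k\hat p^n}{}\le C\tau^k$, by \eqref{eq:Qnorm} and \eqref{eq:proj-b}. Finally, $\Theta(\hat\phi)$ is bounded in $C^{k+1}([0,T];L^2)$ by \eqref{eq:proj-b}, so \eqref{eq:filter-b} gives the remaining estimate.
\end{proof}

We first estimate the phase variables. Only velocity errors from earlier levels enter.

\begin{lem}\label{lem:phase}
If $\lambda$ is sufficiently small and $A_{\ell-1}\le1$, then
\begin{equation}\label{eq:phase}
A_\ell^2\le CR^2+C\tau\sum_{n=1}^{\ell-1}\big(A_n^2+B_n^2\big).
\end{equation}
\end{lem}

\begin{proof}
Subtract the first equation of Lemma~\ref{lem:truncation} from \eqref{eq:bdf-a}. Ritz orthogonality and Lemma~\ref{lem:filter} give
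\begin{equation}\label{eq:error-a}
(1+\cZ)\dtau e_\phi=(M+\tau S_1\cF)\Delta_he_\mu+g_1,
\end{equation}
where $-g_1$ is the $L^2$ projection onto $S_h$ of
\[
\mathcal{T}_1+\big(\Dtau+\cF(\dtau-\Dtau)\big)(\hat\phi-\phi)+(\zeta+\cP\delta)\,\nabla\cdot\big(\chi(\phi_h)\bw+\chi_\Delta\bu\big).
\]
The last term involves only levels below $\ell$. At those levels $\chi(\phi_h)$ is bounded in $W^{1,6}$, and so multiplication by it is bounded on $H^1$. By \eqref{eq:filter-a}, \eqref{eq:proj-a}, and \eqref{eq:composition},
\begin{equation}\label{eq:g1}
\tn{g_1}{}\le C\big(R+\tn{\zeta e_\phi}{H^1}+\tn{\zeta\nabla\be}{}\big).
\end{equation}
Rewrite \eqref{eq:error-a} as
\[
\dtau e_\phi-M\Delta_he_\mu=(1+\cZ)^{-1}\big((\tau S_1\cF-M\cZ)\Delta_he_\mu+g_1\big).
\]
If $\tau S_1\le M/16$, then \eqref{eq:filter-c} implies
\begin{equation}\label{eq:dtphi}
\tn{\dtau e_\phi-M\Delta_he_\mu}{}\le\frac M2\tn{\Delta_he_\mu}{}+2\tn{g_1}{}.
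\end{equation}

From \eqref{eq:bdf-b}, we have
\begin{equation}\label{eq:error-b}
(e_\mu+\varepsilon\Delta_he_\phi,\psi)=(g_2+g_3,\psi),\qquad\forall\,\psi\in S_h,
\end{equation}
where $g_2$ and $g_3$ are causal and, for $n\ge1$,
\begin{align*}
g_2&:=\Psi'(\phi_h)-\Psi'(\hat\phi)-\cF\delta\big(\Theta(\phi_h)-\Theta(\hat\phi)\big),\\
g_3&:=\mu-\hat\mu+\Psi'(\hat\phi)-\Psi'(\phi)-\cF\delta\Theta(\hat\phi).
\end{align*}
Lemma~\ref{lem:filter}, \eqref{eq:composition}, \eqref{eq:proj-a}, and \eqref{eq:truncation} show that
\begin{equation}\label{eq:g23}
\max_{n\le\ell}\norm{g_2^n}{}\le C\max_{n\le\ell}\norm{e_\phi^n}{},\qquad\tn{\dtau g_2}{}\le C\big(\tn{\dtau e_\phi}{}+\tn{e_\phi}{}\big),\qquad\sum_{n=1}^\ell\norm{\delta g_3^n}{}\le CR.
\end{equation}
Apply $\delta$ to \eqref{eq:error-b}, take $\psi=e_\mu^n$, and sum. The second term on the left becomes $\varepsilon\tau\sum(\dtau e_\phi^n,\Delta_he_\mu^n)$, which we bound from below by \eqref{eq:dtphi}. We obtain
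\[
\hf\norm{e_\mu^\ell}{}^2+\frac{\varepsilon M}{2}\tn{\Delta_he_\mu}{}^2\le2\varepsilon\tn{g_1}{}\tn{\Delta_he_\mu}{}+C\big(\tn{\dtau e_\phi}{}+\tn{e_\phi}{}\big)\tn{e_\mu}{}+CR\max_{n\le\ell}\norm{e_\mu^n}{}.
\]
In addition, $\tn{\dtau e_\phi}{}\le\frac{3M}{2}\tn{\Delta_he_\mu}{}+2\tn{g_1}{}$ and $\norm{e_\phi^\ell}{}^2\le2\tn{\dtau e_\phi}{}\tn{e_\phi}{}$. These inequalities hold with any smaller upper index. Taking the maximum and using Young's inequality, we arrive at
\[
\max_{n\le\ell}\big(\norm{e_\phi^n}{}^2+\norm{e_\mu^n}{}^2\big)+\tn{\dtau e_\phi}{}^2+\tn{\Delta_he_\mu}{}^2\le C\big(R^2+\tn{g_1}{}^2+\tn{e_\phi}{}^2+\tn{e_\mu}{}^2\big).
\]
By \eqref{eq:error-b} and \eqref{eq:g23}, the right side also bounds $\max_{n\le\ell}\norm{\Delta_he_\phi^n}{}^2$. By \eqref{eq:sobolev}, it therefore bounds $A_\ell^2$. Insert \eqref{eq:g1} and absorb the contribution $C\tau A_\ell^2$ of level $\ell$ to get \eqref{eq:phase}.
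\end{proof}

The mass flux contains $\nabla\mu_h$, and the form $c$ differentiates the test function. The following superapproximation estimate prevents a loss of one power of $h$ at this point.

\begin{lem}\label{lem:super}
If $\boldsymbol\omega\in{\bf W}^{1,\infty}(\Omega)$ and $\bv\in\Xh$, then
\[
\big|\big(\nabla\vartheta,\nabla(\boldsymbol\omega\cdot\bv)\big)\big|\le C\norm{\boldsymbol\omega}{W^{1,\infty}}\big(\norm{\nabla\vartheta}{}+\norm{\Delta_he_\mu}{}\big)\norm{\bv}{}.
\]
\end{lem}

\begin{proof}
Let $\nu\in S_h$ be the Lagrange interpolant of $\boldsymbol\omega\cdot\bv$. On each simplex, interpolation reproduces $\boldsymbol\omega_0\cdot\bv$ for constant $\boldsymbol\omega_0$, and we can choose $\boldsymbol\omega_0$ with $|\boldsymbol\omega-\boldsymbol\omega_0|\le Ch\norm{\boldsymbol\omega}{W^{1,\infty}}$. Local inverse inequalities then give
$\norm{\nu}{}+\norm{\nabla(\boldsymbol\omega\cdot\bv-\nu)}{}\le C\norm{\boldsymbol\omega}{W^{1,\infty}}\norm{\bv}{}$.
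The result follows, since $(\nabla\vartheta,\nabla\nu)=-(\Delta_he_\mu,\nu)$ by Ritz orthogonality.
\end{proof}

\begin{lem}\label{lem:fluid}
If $\lambda$ is sufficiently small and $A_{\ell-1}+B_{\ell-1}\le\lambda^{3/2}$, then
\begin{equation}\label{eq:fluid}
B_\ell^2\le CR^2+CA_\ell^2+C\tau\sum_{n=1}^{\ell-1}B_n^2.
\end{equation}
\end{lem}

\begin{proof}
Lemma~\ref{lem:phase} gives $A_\ell\le C\lambda^{3/2}$. With \eqref{eq:proj-a} -- \eqref{eq:sobolev}, this shows that $\phi_h^n$ is bounded in $W^{1,6}$ for $n\le\ell$, and that
\begin{equation}\label{eq:small}
\max_{n\le\ell}\norm{\theta^n}{L^\infty}+\tn{\dtau\theta}{}+\tn{\nabla\vartheta}{L^3}+\max_{n\le\ell-1}\norm{\bw^n}{H^1}\le C\lambda^{3/2}.
\end{equation}
Put $X:=R+A_\ell+\tn{\nabla\be}{}+\lambda^{1/2}B_\ell$. Then
\begin{equation}\label{eq:X}
\tn{\theta}{H^1}+\tn{\dtau\theta}{}+\tn{\nabla\vartheta}{}+\tn{\Delta_he_\mu}{}+\tn{\bw}{H^1}+\lambda^{1/2}\max_{n\le\ell}\norm{\nabla\bw^n}{}\le CX.
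\end{equation}
Both $h\norm{\nabla\bv}{}$ and $\tau\norm{\nabla\bv}{}$ are bounded by $C\norm{\bv}{\tau}$ on $\Xh$. Hence, whatever the ratio of $\tau$ to $h$,
\begin{equation}\label{eq:inverse}
\norm{\bv}{}+\lambda\norm{\nabla\bv}{}\le C\norm{\bv}{\tau},\qquad\forall\,\bv\in\Xh.
\end{equation}

Define the remainders $s_1^n$ and $s_k^n$, for $n\ge2-k$, by
\begin{align*}
\cN_1(U_h;\bv)-\cN_1(U;\bv)&=(\rho\dtau\be,\bv)+s_1(\bv),\\
\cN_k(U_h;\bv)-\cN_k(U;\bv)&=\big((1+\delta\varpi(\delta))(\rho\dtau\be),\bv\big)+s_k(\bv).
\end{align*}
Subtract the second equation of Lemma~\ref{lem:truncation} from \eqref{eq:bdf-c}. Use $\cN_k+\cF d_3=\cN_1-\cP d_3$, the definition \eqref{eq:stokes-projection}, and $\sG\bu_h=\sG\be$. Together with \eqref{eq:bdf-d}, this shows that $(\be,\pi)$ solves \eqref{eq:linear}, with the exact density and viscosity, with $g=-\cF\delta\hat p$, and with
\[
-f(\bv)=(\mathcal{T}_3,\bv)+(2\eta_\Delta\DD\bu,\DD\bv)+(2\eta_\Delta\DD\bw,\DD\bv)+s_1(\bv)-\cP(s_1-s_k)(\bv).
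\]

We claim that $\tn{f}{*}\le CX$. The first term is covered by Lemma~\ref{lem:truncation}. The second is at most $C\norm{\theta}{H^1}\norm{\bv}{}$ after an integration by parts. The third is at most $C\lambda^{1/2}\norm{\nabla\bw}{}\norm{\bv}{\tau}$, by \eqref{eq:small} and \eqref{eq:inverse}. In view of \eqref{eq:filter-a}, it remains to show that
\[
\tn{s_1}{*}+\tn{\zeta s_k}{*}\le CX.
\]
Now $\Dtau$ is a fixed linear combination of shifts of $\dtau$. Thus $\cN_1^n$ and $\cN_k^n$ are fixed linear combinations of terms of the following four kinds, in which $n-k\le i,j\le n$.

\smallskip\noindent\emph{Acceleration terms.} We have
\[
\rho(\phi_h^i)\dtau\bu_h^j-\rho^i\dtau\bu^j=\rho^j\dtau\be^j+(\rho^i-\rho^j+\rho_\Delta^i)\dtau\be^j+\rho(\phi_h^i)\dtau(\hat\bu-\bu)^j+\rho_\Delta^i\dtau\bu^j.
\]
The first term on the right is the one removed in the definition of the remainders. The others are bounded in $\tn{\cdot}{}$ by $C(\lambda B_\ell+h^q+\tn{\theta}{})\le CX$.

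\smallskip\noindent\emph{Terms with a density difference.} We have
\[
\dtau\rho(\phi_h)^j\,\bu_h^n-(\dtau\rho^j)\bu^n=(\dtau\rho^j)\bw^n+(\dtau\rho_\Delta^j)\hat\bu^n+(\dtau\rho_\Delta^j)\be^n.
\]
The first two terms are bounded in $\tn{\cdot}{}$ by $CX$, using \eqref{eq:composition} and \eqref{eq:X}. For the third,
\[
\big|\big((\dtau\rho_\Delta^j)\be^n,\bv\big)\big|\le\norm{\dtau\rho_\Delta^j}{}\norm{\be^n}{L^4}\norm{\bv}{L^4}\le C\lambda^{-1}\norm{\dtau\rho_\Delta^j}{}B_\ell\norm{\bv}{\tau}.
\]
By \eqref{eq:small}, it contributes at most $C\lambda^{1/2}B_\ell$.

\smallskip\noindent\emph{Capillary terms.} The difference $\chi(\phi_h^i)\nabla\vartheta^n+\chi_\Delta^i\nabla\mu^n$ is bounded in $\tn{\cdot}{}$ by $CX$.

\smallskip\noindent\emph{Convection terms.} Here $\bJ=\bJ^{n,j}$, with $j=n-1$ in $s_1$ and $j=n$ in $s_k$. We need $s_k$ only below level $\ell$, so $j\le\ell-1$ in both cases. Omitting the index $n$, the error in the flux is
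\begin{equation}\label{eq:flux}
\bJ_\Delta=\big[\rho(\phi_h)\bw^j+\rho_\Delta\bu^j-M(\rho')_\Delta\nabla\mu\big]-M(\rho')_\Delta\nabla\vartheta-M\rho'(\phi)\nabla\vartheta.
\end{equation}
It satisfies $\tn{\bJ_\Delta}{}\le CX$ and $\tn{\bJ_\Delta}{L^3}\le C\lambda^{3/2}$. The difference of the convection terms equals
\[
c(\bJ,\bw,\bv)+c(\bJ_\Delta,\bw,\bv)+(\bJ_\Delta\cdot\nabla\bu,\bv)-\hf\big(\bJ_\Delta,\nabla(\bu\cdot\bv)\big).
\]
The first term is at most $C\norm{\bw}{H^1}\norm{\bv}{}$, by integration by parts, since $\bJ\in{\bf W}^{1,\infty}$. The second is at most $C\lambda^{-1}\norm{\bJ_\Delta}{L^3}\norm{\nabla\bw}{}\norm{\bv}{\tau}$, and so contributes $C\lambda^{1/2}\max_n\norm{\nabla\bw^n}{}$. The third is at most $C\norm{\bJ_\Delta}{}\norm{\bv}{}$.

In the fourth term we treat the three parts of \eqref{eq:flux} separately. The bracket has $H^1$ norm at most $C(\norm{\bw^j}{H^1}+\norm{\theta}{H^1})$, so we integrate by parts. The next part gives at most $C\lambda^{1/2}\norm{\nabla\vartheta}{}\norm{\bv}{\tau}$, by \eqref{eq:small} and \eqref{eq:inverse}. For the last part, set $\boldsymbol\omega:=\rho'(\phi)\bu$. Then
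\[
\big(\rho'(\phi)\nabla\vartheta,\nabla(\bu\cdot\bv)\big)=\big(\nabla\vartheta,\nabla(\boldsymbol\omega\cdot\bv)\big)-\big(\nabla\vartheta\cdot\nabla\rho'(\phi),\bu\cdot\bv\big),
\]
which Lemma~\ref{lem:super} bounds by $C(\norm{\nabla\vartheta}{}+\norm{\Delta_he_\mu}{})\norm{\bv}{}$. By \eqref{eq:X}, all of these contribute at most $CX$, and the claim is proved.

\smallskip
Theorem~\ref{thm:linear} and \eqref{eq:truncation} now give $B_\ell\le CX$. For small $\lambda$, we absorb $\lambda^{1/2}B_\ell$ and the part of $\tn{\nabla\be}{}$ that comes from level $\ell$. This yields \eqref{eq:fluid}.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:error}
Let $k\ge2$, $q\ge2$, and $d\in\{2,3\}$. Suppose that Assumptions~\ref{asmp:data} and~\ref{asmp:regularity} hold, that $b$ satisfies \eqref{eq:b}, and that the starting values are given by \eqref{eq:start}. There are constants $\lambda_0,C>0$, independent of $\tau$ and $h$, such that, whenever $\tau+h\le\lambda_0$, every step of the scheme passes the energy test, and
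\begin{align}
&\max_{1\le n\le N}\Big(\norm{\phi^n-\phi_h^n}{H^1}^2+\norm{\mu^n-\mu_h^n}{}^2+\norm{\bu^n-\bu_h^n}{H^1}^2\Big)\nonumber\\
&\qquad+\tau\sum_{n=1}^N\Big(\norm{\mu^n-\mu_h^n}{H^1}^2+\norm{p^n-p_h^n}{}^2\Big)\le C\big(\tau^{2k}+h^{2q}\big).\label{eq:main}
\end{align}
\end{thm}

\begin{proof}
\textbf{Part 1:} (Convergence when every step is accepted.) Suppose that $A_{\ell-1}+B_{\ell-1}\le\lambda^{3/2}$, as is the case for $\ell=1$. The quantities $A_n$ and $B_n$ are non-decreasing in $n$. Lemmas~\ref{lem:phase} and~\ref{lem:fluid} therefore give
\[
A_m^2+B_m^2\le CR^2+C\tau\sum_{n=1}^{m-1}\big(A_n^2+B_n^2\big),\qquad1\le m\le\ell.
\]
By Gronwall's inequality, $A_\ell+B_\ell\le C_\star R\le C_\star\lambda^2$, where $C_\star$ is independent of $\ell$, $\tau$, and $h$. If $C_\star\lambda_0^{1/2}\le1$, the hypothesis is recovered at level $\ell$. By induction, $A_N+B_N\le C_\star R$. Estimate \eqref{eq:main} follows from \eqref{eq:proj-a} and \eqref{eq:sobolev}.

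\medskip\noindent\textbf{Part 2:} (The energy test.) Let $E(t)$ and $\cD(t)$ be the energy and dissipation of the exact solution. By \eqref{eq:Qnorm},
\[
\tau^2\norm{p_h^n}{Q}^2\le C\tau^2\norm{\nabla\hat p^n}{}^2+C\tau\norm{\pi^n}{}^2\le C\lambda^2.
\]
Together with \eqref{eq:main} and \eqref{eq:proj-a}, this gives
\[
\max_{0\le n\le N}\big|\tilde E^n-E(t_n)\big|+\tau\sum_{n=1}^N\big|\cD^n-\cD(t_n)\big|\le C\lambda^2.
\]
The function $\cD(t)^{1/2}$ is the $L^2$ norm of $(\sqrt M\nabla\mu,\sqrt{2\eta}\,\DD\bu)$, and hence is Lipschitz continuous. It follows that $\frac\tau2\cD(t_n)\le\int_{t_{n-1}}^{t_n}\cD(t)\,dt+C\tau^3$. The energy law \eqref{eq:pde-energy} then implies
\[
\tilde E^n-\tilde E^m+\frac\tau2\sum_{j=m+1}^n\cD^j\le C\lambda^2,\qquad0\le m\le n\le N.
\]
On the other hand, the solution of the recurrence \eqref{eq:reserve} is
\[
z^n=\lambda-\max_{0\le m\le n}\Big(\tilde E^n-\tilde E^m+\frac\tau2\sum_{j=m+1}^n\cD^j\Big).
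\]
Thus $z^n\ge\lambda-C\lambda^2\ge0$, after decreasing $\lambda_0$ if necessary. No step is rejected, and the sequence studied in Part 1 is the one that the scheme computes.
\end{proof}

\begin{rem}
As in~\cite{diegel17}, the regularity of the solution and the availability of starting values are assumed, and the dependence of the constants on $\varepsilon$ and on the viscosity is not tracked. Condition \eqref{eq:b} is sufficient, and we have not optimized it. The constant in Lemma~\ref{lem:truncation} contains the factor $b^{1-k}$, so $C$ and $\lambda_0$ deteriorate as $k$ or $\kappa$ grows. We make no claim about efficiency at a given step size. The quasi-incompressible model of Lowengrub and Truskinovsky~\cite{lowengrub98} is not covered by this analysis.
\end{rem}

\appendix

\section{A Lifting of the Discrete Divergence}\label{app}

Results of the following type are known from the theory of Stokes preconditioners; see~\cite{mardal13}. We include a proof for Taylor-Hood elements of all degrees. It uses the edge construction that goes back to~\cite{bercovier79}.

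\begin{lem}\label{lem:lift}
Under the mesh conditions of Assumption~\ref{asmp:data}, property \eqref{eq:lift} holds with a constant $\beta\in(0,1]$ that depends only on $\Omega$, $q$, and the regularity and quasi-uniformity of the meshes.
\end{lem}

\begin{proof}
For an edge $E$ with an endpoint in the interior of $\Omega$, let ${\bf t}_E$ be a unit tangent, and let $\varphi_E$ be the product of the two piecewise linear hat functions of its endpoints. Given $\pi\in Q_h$, put
\[
{\bf y}:=\sum_E\varphi_E\,({\bf t}_E\cdot\nabla\pi)\,{\bf t}_E.
\]
The derivative ${\bf t}_E\cdot\nabla\pi$ is continuous across faces that contain $E$, and $\varphi_E$ vanishes on all other faces and on $\partial\Omega$. Hence ${\bf y}\in\Xh$. Each simplex has $d$ edges issuing from an interior vertex, and their directions form a uniformly well-conditioned basis. Equivalence of norms on polynomials gives $\norm{\nabla\pi}{}^2\le C({\bf y},\nabla\pi)$ and $\norm{{\bf y}}{}\le C\norm{\nabla\pi}{}$. By duality, for every ${\bf z}\in{\bf L}^2(\Omega)$ there is a ${\bf z}_h\in\Xh$ with
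\begin{equation}\label{eq:weak-lift}
({\bf z}_h-{\bf z},\nabla\pi)=0,\quad\forall\,\pi\in Q_h,\qquad\norm{{\bf z}_h}{}\le C\norm{{\bf z}}{}.
\end{equation}

Now let $\xi\in Q_h$. On a bounded Lipschitz domain, Bogovskii's right inverse of the divergence is bounded from $L_0^2$ to ${\bf H}_0^1$, and also from the dual of $H^1$ to ${\bf L}^2$~\cite{geissert06}. It provides $\bw\in{\bf H}_0^1(\Omega)$ with
\[
-\nabla\cdot\bw=\xi,\qquad\norm{\nabla\bw}{}\le C\norm{\xi}{},\qquad\norm{\bw}{}\le C\norm{\xi}{(H^1)^*}\le C(\sT\xi,\xi)^{1/2}.
\]
The last inequality uses the $H^1$ stability of the $L^2$ projection on quasi-uniform meshes. Let $\Pi$ be the $L^2$ projection onto $\Xh$. Apply \eqref{eq:weak-lift} to ${\bf z}:=\bw-\Pi\bw$, and set $\bv:=\Pi\bw+{\bf z}_h$. Then $\sB\bv=\xi$ and $\norm{\bv}{}\le C\norm{\bw}{}$. Finally,
\[
\norm{\nabla\bv}{}\le\norm{\nabla\Pi\bw}{}+Ch^{-1}\norm{\bw-\Pi\bw}{}\le C\norm{\nabla\bw}{},
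\]
which completes the proof.
\end{proof}

\end{document}
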